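# Local moments and the spin-glass temperature of the disordered quantum Heisenberg model: Exact results in extended dynamical mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extended dynamical mean-field equations of a spin-$S$ Heisenberg model with antiferromagnetic coupling $J$ and random coupling $J_D$, with no approximation to the impurity problem. In two dimensions these equations were reported to give a spin liquid, $\chi_{loc}\propto T^{-2/3}$, which loses causality on cooling. We prove that a causal solution exists at every temperature and that every stable causal solution obeys a Curie law. For weak disorder the low-temperature Curie constant lies between $(S-1/6)^2/3$ and $S^2/3$. For $S=1/2$ the spin-glass temperature therefore lies asymptotically between $J/[27\ln(J/J_D)]$ and $J/[12\ln(J/J_D)]$, which replaces the earlier law $T_{SG}\propto[\ln(J/J_D)]^{-3/2}$. The proof combines an infrared bound with an angular-momentum sum rule derived from a random-loop representation.

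## I. Introduction

Disorder tends to freeze the spins of a quantum magnet, while low dimensionality and quantum fluctuations favor a liquid. Extended dynamical mean-field theory (EDMFT) [1] describes this competition through a single spin in a self-consistent bosonic bath. It contains the equations of the infinite-range quantum spin glass [2] as a special case.

Burdin, Grempel, and Grilli [3] applied EDMFT to a spin-1/2 antiferromagnet with random exchange. They showed that in $D\le4$ any disorder makes the spin-glass (SG) instability precede the antiferromagnetic (AF) one. In $D=2$ they extrapolated the Monte Carlo fit $J\chi_{loc}\approx0.338(J/T)^{2/3}$ of Ref. [4] and obtained $T_{SG}\approx J[0.338/\ln(J/J_D)]^{3/2}$. They saw hints of a local moment in the clean system but could not confirm them. They also reported a non-causal self-energy below $T^*\approx0.03J$. Haule *et al.* [5] argued that two-dimensional EDMFT has no solution at low temperature.

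Later numerical work treated ordered solutions [6] and the finite-temperature dynamics of dense spin systems [7]. For a prescribed power-law bath, the critical phase of the impurity was found to give way to a local moment when the bath is sufficiently singular [8,9]. To our knowledge, the low-temperature behavior of the self-consistent two-dimensional paramagnet has remained open.

We prove that causal solutions persist to $T=0$, that they carry a local moment, and that the exponent in $T_{SG}$ is $1$ rather than $3/2$. The prefactor is fixed within a factor $9/4$ for $S=1/2$, and the two bounds merge at large $S$. All statements concern the EDMFT equations, not a lattice of finite coordination.

Section II gives the model and our tools. Section III treats existence and the instabilities in any dimension. Sections IV and V contain the static and dynamical results in two dimensions, and Section VI our conclusions. The impurity results are proved in two appendices.

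## II. The model and the technique

### A. The model

The Hamiltonian is $H=z^{-1/2}\sum_{\langle ij\rangle}(J^{AF}_{ij}+J^D_{ij})\,{\bf S}_i\cdot{\bf S}_j$. The $J^D_{ij}$ are independent centered Gaussians of variance $J_D^2$. The AF couplings enter through a normalized density of states $\rho(\epsilon)$ with compact support, zero mean, and lower edge $-J<0$. We put $s=S(S+1)/3$.

In the paramagnetic phase EDMFT leads to the impurity problem [3]

$$Z={\rm Tr}\,{\cal T}\exp\Big[\frac12\int_0^\beta\!\!\int_0^\beta K(\tau-\tau')\,{\bf S}(\tau)\cdot{\bf S}(\tau')\,d\tau\,d\tau'\Big].\tag{1}$$

Let $\chi(\tau)=\langle S^z(\tau)S^z(0)\rangle$. We write $f_n=\int_0^\beta e^{i\omega_n\tau}f(\tau)d\tau$ with $\omega_n=2\pi nT$, so that $\chi_{loc}=\chi_0$. The self-consistency condition is

$$\chi_n=g(M_n),\qquad M_n=K_n-J_D^2\chi_n+\frac1{\chi_n}\ge J,\qquad g(M)=\int\frac{\rho(\epsilon)\,d\epsilon}{M+\epsilon}.\tag{2}$$

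Here $M$ is the spin self-energy, called $\Pi_0^{-1}$ in Ref. [3].

The first step of the continued fraction of $g$ gives

$$\Sigma(M)\equiv M-\frac1{g(M)}=\int\frac{\sigma(d\epsilon)}{M+\epsilon},$$

where $\sigma$ is a finite positive measure on $\epsilon\ge-J$. If we define $R$ by $R(g(M))=\Sigma(M)$, Eq. (2) becomes

$$K_n=R(\chi_n)+J_D^2\chi_n.\tag{3}$$

The function $R$ is increasing. It satisfies $0\le R\le J$, because $g(M)\le1/(M-J)$. It is linear near zero, so $R(x)\le bx$ for some constant $b$. The two-dimensional band of Ref. [3] is $\rho=1/2J$ on $[-J,J]$, for which $R(x)=J\coth(Jx)-1/x$.

### B. Causal kernels

We call $f$ *causal* if there is a finite positive measure $\lambda$ on $[0,\infty)$ such that

$$f_n=\int\frac{\nu^2\,\lambda(d\nu)}{\nu^2+\omega_n^2},\qquad\text{equivalently}\qquad f(\tau)=\int\frac{\nu\cosh[\nu(\beta/2-\tau)]}{2\sinh(\beta\nu/2)}\,\lambda(d\nu).\tag{4}$$

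By convention $f_0$ is the total mass of $\lambda$, and an atom $k$ at $\nu=0$ contributes the constant $k/\beta$ to $f(\tau)$. A causal function is nonnegative and decreases on $(0,\beta/2]$, so $f(\beta/2)\le Tf_0$.

The continuation in $\zeta=\omega^2$ is $\hat f(\zeta)=\int\nu^2(\nu^2+\zeta)^{-1}\lambda(d\nu)$. By Carlson's theorem it is determined by the $f_n$ with $n\ne0$.

A *causal solution* is a solution of (1) and (2) with causal $K$. This means that the medium is a bath of oscillators with positive spectral weight.

### C. Properties of the impurity

Add a field term $h\int S^z d\tau$, with $h\ge0$, to the exponent in (1). Define

$$m=\langle S^z\rangle,\qquad G(\tau)=\tfrac12\langle{\cal T}S^+(\tau)S^-(0)\rangle,\qquad\chi^\parallel(\tau)=\langle S^z(\tau)S^z(0)\rangle-m^2.$$

Then $\chi^\parallel_0=m'(h)$, and rotational invariance gives $G_0=m/h$. Appendix A proves three facts for causal kernels.

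**(i)** Replacing $K$ by $K'$ changes $\chi(\tau)$ by at most a constant times $\beta\int_0^\beta|K-K'|$.

**(ii)** At $h=0$ the function $\chi$ is causal, and $P=\hat K+1/\hat\chi$ obeys

$${\rm Im}\,P(\zeta)\ge0\ \text{ for }{\rm Im}\,\zeta>0,\qquad P(\zeta)\ge K_0+1/\chi_0\ \text{ for }\zeta>0.\tag{5}$$

**(iii)** For $F=G$ and for $F=\chi^\parallel$,

$${\rm Re}\,\frac1{F_n}\ge\frac1{F_0}+K_0-K_n.\tag{6}$$

This is an imaginary-time analog of the infrared bounds of Ref. [10].

Our other tool is proved in Appendix B.

**Sum rule.** *Take a sequence of impurity problems with $\beta\to\infty$ and even kernels $B_\beta\ge0$. Let $m_\beta$ and $G_\beta$ be averaged over any distribution of fields $h\ge0$, which may depend on $\beta$. Suppose that, for $|\tau|\le\beta/2$,*

$$B_\beta(\tau)\le\Lambda,\qquad\int_0^\beta B_\beta\le\Lambda,\qquad G_\beta(\tau)\le\frac A{|\tau|}+\eta_\beta,\tag{7}$$

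*with $\Lambda$ and $A$ fixed and $\eta_\beta\to0$. If $m_\beta,B_\beta,G_\beta$ converge pointwise to $m,B,G$, then*

$$S-m=\int_{-\infty}^\infty\tau\,B(\tau)\,G(\tau)\,d\tau.\tag{8}$$

The right side is the angular momentum carried by the bath. Luttinger-type relations between spin size and spectral asymmetry are known in large-$N$ theories [11]. Equation (8) holds for SU(2) at any coupling strength.

## III. Transition criteria and phase diagrams

### A. Existence of causal solutions

**Result 1.** *If $g(J)=\infty$, as in two dimensions, a causal solution exists for all $S$, $J_D\ge0$, and $T>0$. On any interval $[\beta_1,\beta_2]$ there is a connected family of such solutions containing every temperature. Their self-energy is causal.*

Iterations that preserve analyticity are known in fermionic DMFT [12], and a fixed-point proof exists for its iterated-perturbation approximation [13]. Here the zero frequency needs separate treatment.

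Given a causal $K$, compute $\chi$ and define $M_n$ by the middle formula of (2). By (5), the function $\hat M=P-J_D^2\hat\chi$ has ${\rm Im}\,\hat M\ge0$ in the upper half plane, which is the causality condition on the self-energy. It also satisfies $\hat M(\zeta)\ge M_0$ for $\zeta>0$. Now shift $M$ by a constant and define a new kernel:

$$M'_n=M_n-M_0+g^{-1}\big(\min\{\chi_0,g(J)\}\big),\qquad K'_n=\Sigma(M'_n)+J_D^2\chi_n.\tag{9}$$

If $\chi_n=0$ we set $\Sigma(M'_n)=0$.

The function $\Sigma(\hat M'(\zeta))$ is analytic off the negative axis and has nonpositive imaginary part in the upper half plane. On the positive axis it lies in $[0,\Sigma(M_0')]$ and vanishes at infinity. The Stieltjes representation theorem [14] writes it as $\int\nu^2(\nu^2+\zeta)^{-1}\lambda'(d\nu)$, with mass at most $\Sigma(M'_0)$. Placing the missing mass at $\nu=0$ shows that $K'$ is causal.

Let $\Lambda=J+J_D^2s\beta_2$, so that $K'_0\le\Lambda$. Equation (4) and $\chi(0)=s$ give $\chi_n\le s/|\omega_n|$. We also have $K_n\ge0$, $\chi_n\le\chi_0$, and $M_0'\ge1/\chi_0$. If $K_0\le\Lambda$, these bounds imply $M'_n\ge|\omega_n|/s-\Lambda$. Hence $K'_n\le C/(1+|n|)$, with $C$ independent of $K$ and of $\beta\in[\beta_1,\beta_2]$.

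Consider the causal sequences with $K_0\le\Lambda$ and $K_n\le C/(1+|n|)$. They form a convex set, which is compact in $\ell^2$ by Helly's theorem and the decay bound. Rescaling $\nu$ shows that this set does not depend on $\beta$. The map (9) sends it into itself and is jointly continuous in $(\beta,K)$ by (i).

Browder's theorem [15] states that a continuous one-parameter family of self-maps of a compact convex set has a connected set of fixed points covering the parameter interval. At a fixed point with $\chi_0\le g(J)$, the $n=0$ equation reads $M_0=\Sigma(M_0')+1/\chi_0=M_0'$. The shift therefore vanishes, and the remaining equations are (2). This proves Result 1.

These solutions start from the usual high-temperature one. Summing (3) over $n$ gives

$$K(\tau)\le(b+J_D^2)s.\tag{10}$$

For small $\beta$, the function $\beta^2K(\beta t)$ thus lies in a small ball of $L^2[0,1]$. In that ball the expansion of (1) converges, and (3) is a contraction with Lipschitz constant $O(\beta^2)$. The solution there is unique, even among non-causal kernels. By connectedness, the branch continued from high temperature stays causal for as long as it is isolated from other solutions.

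### B. Instability criterion and a uniform bound

A solution is *stable* if [3]

$$J_D^2\int\frac{\rho(\epsilon)\,d\epsilon}{(M_0+\epsilon)^2}\le1.\tag{11}$$

Equality defines $T_{SG}$. By Cauchy–Schwarz, stability implies $J_D\chi_0\le1$, and hence $K_0\le J+J_D$.

**Result 2.** *Suppose that $\rho$ is bounded or $J_D>0$. For each $S\ge1/2$ there is a $c>0$ such that every stable causal solution, at every temperature, satisfies*

$$T\chi_{loc}\ge\chi(\beta/2)\ge c.\tag{12}$$

*For bounded $\rho$, the constant is independent of $J_D$.*

We first bound the spectrum. The functions $\hat\chi$ and $g(\hat M)$ both have Stieltjes representations and agree at all $\omega_n^2\neq0$, so they coincide. Consequently $|{\rm Im}\,\hat\chi|\le\pi\sup\rho$ and $\hat K=\Sigma(\hat M)+J_D^2\hat\chi$. In the upper half plane, (5) then gives

$$0\le{\rm Im}\,P\le\big(J_D^2-|\hat\chi|^{-2}\big)\,{\rm Im}\,\hat\chi .$$

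Since ${\rm Im}\,\hat\chi<0$ there unless $\hat\chi\equiv0$, we obtain

$$J_D|\hat\chi|\le1.\tag{13}$$

Let $a=\min\{\sup\rho,1/\pi J_D\}$. Stieltjes inversion gives $\lambda_\chi(d\nu)\le2a\,d\nu/\nu$ on $\nu>0$. Insert this in (4) and use $\cosh(u-v)-1\le e^{-v}\sinh u$ for $0\le v\le u$. The result is

$$\chi(\tau)\le\chi(\beta/2)+a/|\tau|,\qquad|\tau|\le\beta/2.\tag{14}$$

Suppose now that $\chi(\beta/2)\to0$ along a sequence of causal solutions with bounded $K_0$. Appendix B gives $\chi(\tau)\ge(S/2)e^{-2S^2\beta K_0}$, so $\beta\to\infty$. By (10) and (14), the conditions (7) hold with $h=0$, $B_\beta=K$, and $G_\beta=\chi$. Monotonicity provides a pointwise convergent subsequence.

In this case $m=0$ and $G$ is even, so (8) reads $S=0$. This contradiction proves (12). For a fixed shape of bounded $\rho$, the constants in (7) are bounded uniformly in $J_D/J$ when we use units with $J+J_D=1$. This proves the last claim.

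### C. Dependence on dimension

Stability is equivalent to $\chi_0\le\chi_c$, for a threshold $\chi_c\le\min\{1/J_D,g(J)\}$. Assume that $\chi_c$ is finite and that Result 2 applies.

Fixed points of (9) with $\chi_0\le\chi_c$ are stable solutions. All fixed points satisfy this inequality for $T>s/\chi_c$, and by (12) none does for $T<c/\chi_c$. The connected family must therefore reach the threshold at a positive temperature.

For $J_D>0$ and $D\le4$ the integral in (11) diverges at $M_0=J$, so the threshold is the SG one, as observed in Ref. [3]. Result 2 adds that quantum fluctuations never prevent it from being reached, for any spin and any band.

## IV. Static properties in two dimensions

### A. Local-moment formation

Assume that $\rho$ is bounded and $g(J)=\infty$. Then $R$ maps $(0,\infty)$ onto $(0,J)$. With $x=g(M)$, define

$$y(x)=x[J-R(x)]=1-(M-J)g(M).$$

This function lies in $(0,1)$ and tends to $1$ as $x\to\infty$. Put

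$$\delta=\frac1\pi\int_0^\infty\frac{\varphi(y(x))\,R'(x)}{J-R(x)}\,dx,\qquad\varphi(y)=\sqrt{p(1-p)},\qquad p=\min\Big\{\frac12,\frac{3y}2,\frac{3(1-y)}2\Big\}.\tag{15}$$

**Result 3.** *Let $S>\delta$. Along any sequence of stable causal solutions with $T\to0$ and $J_D\to0$, including $J_D\equiv0$,*

$$\frac{(S-\delta)^2}3\le\liminf T\chi_{loc}\le\limsup T\chi_{loc}\le\frac{S^2}3.\tag{16}$$

*For the rectangular band, $\delta<1/6$.*

We set $J=1$ in the proof.

#### 1. The bath contains a static field

Splitting $\lambda_\chi$ at $\nu=1$ gives $\hat\chi(\omega^2)\le a\ln(1+\omega^{-2})+2s$. Thus $\hat\chi(\beta^{-8})=O(\ln\beta)$, whereas $\chi_0\ge c\beta$. Since $1-R(x)\sim1/x$ at large $x$, we have for large $\beta$

$$K_0-\hat K(\beta^{-8})\ge R(\chi_0)-R\big(\hat\chi(\beta^{-8})\big)\ge\frac{c'}{\ln\beta},\qquad c'>0.$$

Bath modes with $\nu>\beta^{-3}$ contribute at most $K_0\beta^{-2}$ to the left side. The weight $k=\lambda_K([0,\beta^{-3}])$ therefore satisfies $\beta k\to\infty$.

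Move this weight to $\nu=0$. The kernel $K(\tau)$ changes by $O(\beta^{-5})$. By (i), $\chi(\tau)$ and all $\chi_n$ change by $o(1)$. Up to such errors in (3) and (14), we may take $K=k/\beta+B_\beta$ with $B_\beta$ causal.

#### 2. Averaging over the static field

Decouple the constant $k/\beta$ with a Gaussian vector field ${\bf h}$. Its probability density is proportional to $e^{-U}$, where $U=\beta h^2/2k-\ln Z(h)$ and $Z(h)$ is computed with the kernel $B_\beta$. We denote the average over ${\bf h}$ by a bar and measure spin components along ${\bf h}$.

We have $U'=\beta(h/k-m)$. Integration by parts in three dimensions gives $\overline{U'/h}=\overline{h^{-2}}\ge0$ and $\overline{\nabla^2U}=\overline{|\nabla U|^2}\ge0$. These inequalities read

$$\overline{m/h}\le1/k,\qquad\overline{m'+2m/h}\le3/k.\tag{17}$$

Since $3T\chi_0=\overline{m^2}+T\,\overline{m'+2m/h}$, it follows that

$$\overline m^{\,2}/3\le T\chi_0\le S^2/3+T/k.\tag{18}$$

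This proves the upper bound in (16). It remains to bound $\overline m$ from below.

#### 3. Bound on the spectral asymmetry

Fix $n\ne0$ and let $\Delta=K_0-K_n$. Define $f(d)=1/(1/d+\Delta-k)$. This function is increasing and concave, and $f(1/k)=1/\Delta$.

Apply (6) with the kernel $B_\beta$. It says that $\chi^\parallel_n\le f(m')$ and that $G_n$ lies in the disk with diameter $[0,f(m/h)]$. By the triangle inequality, $\overline G_n$ lies in the disk with diameter $[0,\Gamma]$, where $\Gamma=\overline{f(m/h)}$. Jensen's inequality and (17) give

$$\Gamma\le1/\Delta,\qquad2\Gamma+\overline{\chi^\parallel_n}\le3/\Delta.$$

We also have $3\chi_n=2\,{\rm Re}\,\overline G_n+\overline{\chi_n^\parallel}$. The nonnegative numbers $X=\Delta\,{\rm Re}\,\overline G_n$ and $Y=\Delta\Gamma-X$ therefore satisfy

$$X+Y\le1,\qquad X\le\tfrac32\Delta\chi_n,\qquad Y\le\tfrac32(1-\Delta\chi_n).$$

The disk condition is $(\Delta\,{\rm Im}\,\overline G_n)^2\le XY$. Hence

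$$\Delta\chi_n\le1,\qquad|{\rm Im}\,\overline G_n|\le\frac{\varphi(\Delta\chi_n)}\Delta.\tag{19}$$

#### 4. Application of the sum rule

Let $\chi^\perp(\tau)=[\overline G(\tau)+\overline G(-\tau)]/2$. Both $\chi^\perp$ and the longitudinal part $3\chi-2\chi^\perp$ decrease on $(0,\beta/2]$, and $\chi^\perp(\beta/2)\le T/k$ by (17). Together with (14), this gives

$$0\le\overline G(\tau)\le2\chi^\perp(\tau)\le3a/|\tau|+o(1).$$

The conditions (7) thus hold.

The functions $\overline G$ and $B_\beta$ are bounded and convex on $(0,\beta)$. Any sequence therefore has a subsequence along which $\overline m,B_\beta,\overline G$ converge pointwise to limits $m,B,G$. By (4),

$$B(\tau)=\int\tfrac12\nu e^{-\nu|\tau|}\,\lambda(d\nu)$$

for a positive measure $\lambda$ of mass at most $1$.

Let a tilde denote the Fourier transform on the line, and let $\omega_n\to\omega>0$. By convexity and integration by parts, the region $|\tau|>r$ contributes $O(1/r\omega)+o(1)$ to $\overline G_n$ and to $K_n$. Hence $\overline G_n\to\tilde G(\omega)$ and $K_n\to\tilde B(\omega)<1$.

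By (3), $K_0\to1$ and $\chi_n\to x$, where $R(x)=\tilde B(\omega)$. Equation (19) becomes

$$|{\rm Im}\,\tilde G(\omega)|\le\frac{\varphi(y(x))}{1-R(x)}.$$

Now $G$ is square integrable, so we may apply Plancherel's theorem in (8) to each exponential in $B$. Integrating over $\lambda$ gives

$$S-m\le\frac1\pi\int_0^\infty\big[-\tilde B'(\omega)\big]\,|{\rm Im}\,\tilde G(\omega)|\,d\omega\le\delta.$$

The last step is the monotone change of variable $\tilde B(\omega)=R(x)$, which removes all dependence on the unknown dynamics. With (18), this proves (16).

#### 5. The rectangular band

Here $y=1-2x/(e^{2x}-1)$, and $\pi\delta=\int\varphi\,dt$ with $t=\ln(x/y)$. We have $\varphi\le1/2$ everywhere, and $\varphi$ decreases for $x\ge3/2$. Direct evaluation gives the following upper bounds.

| $x$ | $3/2$ | $2$ | $5/2$ | $3$ |
|---|---|---|---|---|
| $t$ | 0.577 | 0.771 | 0.951 | 1.114 |
| $\varphi$ | 0.425 | 0.316 | 0.220 | 0.148 |

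For $x\ge3$ we use $dt\le dx/x$ and $\varphi^2\le3x/(e^{2x}-1)$. This region contributes at most $1.002\,e^{-3}<0.050$. Therefore

$$\pi\delta\le0.5(0.577)+0.425(0.194)+0.316(0.180)+0.220(0.163)+0.050<0.514<\frac\pi6 .$$

This completes the proof of Result 3.

### B. The moment at fixed disorder

Reference [3] followed the paramagnetic solution below $T_{SG}$ and found numerically that the moment approaches its classical value. The same method proves this: *at fixed $J_D>0$, causal solutions satisfy $T\chi_{loc}\to S^2/3$ as $T\to0$.*

If $K_0$ were bounded along a subsequence, the proof of Result 2 would give $\chi_0\ge c\beta$. This contradicts $K_0\ge J_D^2\chi_0$, so $K_0\to\infty$. By (13), the modes with $\nu>0$ have total weight at most $J+J_D$. The atom $k$ at $\nu=0$ therefore diverges.

We decouple this atom as above. Equation (19) gives $\chi_n\le1/k\to0$ for $n\ne0$, and then $K_n\to0$ by (3). The limiting kernel $B$ vanishes, so (8) gives $m=S$. The claim follows from (18).

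### C. Spin-glass temperature

For the rectangular band, equality in (11) reads $\sinh(J\chi_{loc})=J/J_D$. Section III C shows that a causal solution with this property exists. By Result 2, every such solution obeys

$$c\le\frac{T_{SG}}J\,{\rm arsinh}\frac J{J_D}\le\frac{S(S+1)}3\qquad\text{for all }J_D>0.\tag{20}$$

In particular $T_{SG}\to0$ as $J_D\to0$, so Result 3 applies and yields

$$\boxed{\ \frac{(S-\frac16)^2}{3}-o(1)\ \le\ \frac{T_{SG}}J\,\ln\frac J{J_D}\ \le\ \frac{S^2}3+o(1)\ }\tag{21}$$

For $S=1/2$ the two constants are $1/27$ and $1/12$. The ratio of $T_{SG}$ to the estimate of Ref. [3] grows as $[\ln(J/J_D)]^{1/2}$.

## V. Dynamical properties

For the rectangular band, a causal solution has $\chi''_{loc}(\omega)\le\pi/2J$ at all $\omega>0$. A divergence $\chi''_{loc}\sim\omega^{-2/3}$ is thus excluded.

The same bound locates the Curie weight. For $\theta>0$ let $\nu_0=Je^{-\theta J/T}$. The estimates $\lambda_\chi(d\nu)\le d\nu/J\nu$ and $\lambda_\chi((J,\infty))\le2s/J$ give

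$$T\lambda_\chi([0,\nu_0])\ge T\chi_{loc}-\theta-2sT/J.\tag{22}$$

At low temperature, all but an arbitrarily small part of the Curie weight lies at frequencies exponentially small in $J/T$, or at zero frequency.

Haule *et al.* [5] noted that a low-temperature solution would need structure at exponentially small frequencies. They considered this very unlikely and concluded that no solution exists. Result 1 and Eq. (22) show that the spin model does have solutions, with an elastic or quasi-elastic peak. We make no claim about the doped model of Ref. [5].

## VI. Discussion and conclusions

The two-dimensional EDMFT equations have causal solutions at every temperature, and these solutions form a local moment even without disorder. For them a $T^{-2/3}$ law can only be a crossover. The three-component moment $\mu^2=3T\chi_{loc}$ of the clean spin-1/2 system has all its low-temperature limit points in $[1/9,1/4]$. This confirms the tendency noticed in Ref. [3].

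The mechanism is conservation of angular momentum. A reduction of the moment must be carried by the bath, which requires an asymmetric transverse response. Near criticality, self-consistency forces the infrared bound to be almost saturated, and this suppresses the asymmetry. The bath can then absorb less than $1/6$ of a unit of spin.

We have not proved uniqueness at low temperature, and our bounds do not address non-causal solutions. We have also not determined the exact constant in (21) or the rate of approach to it. Since the two laws for $T_{SG}$ separate only as the square root of a logarithm, the earlier fit may remain useful at moderate disorder.

## Appendix A: Analytic properties of the impurity

Consider first a finite bath,

$$H=\sum_j\Big[\tfrac12({\bf p}_j^2+\nu_j^2{\bf q}_j^2)-v_j\,{\bf q}_j\cdot{\bf S}\Big]-hS^z,\qquad\nu_j>0.$$

Its kernel is $K_n=\sum_jv_j^2D_j$, where $D_j=1/(\nu_j^2+\omega_n^2)$.

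Hölder's inequality for traces bounds each normalized time-ordered spin correlation by the product of the operator norms. A convex combination of two finite-bath kernels is again such a kernel. Differentiating $\chi(\tau)$ along it gives a bounded connected correlation integrated against $K'-K$, which proves (i).

Let $X_0$ be $S^-/\sqrt2$ or $S^z-m$, with correlation function $F$. Let $X_j$ be the corresponding centered component of ${\bf q}_j$. The Lehmann representation of their correlation matrix is

$${\cal G}(\omega_n)=\int\frac{E}{E-i\omega_n}\,\mu(dE),$$

where $\mu$ is a positive matrix-valued measure with total mass ${\cal G}(0)$.

Gaussian integration over the bath gives ${\cal G}_{0j}={\cal G}_{j0}=v_jD_jF_n$ and ${\cal G}_{jl}=D_j\delta_{jl}+v_jD_jF_nv_lD_l$. Inverting this matrix, we find

$$[{\cal G}^{-1}]_{00}=1/F_n+K_n.\tag{A1}$$

The multiplier $w=E/(E-i\omega_n)$ satisfies $|w|^2={\rm Re}\,w$. Cauchy–Schwarz therefore gives ${\cal G}^\dagger{\cal G}(0)^{-1}{\cal G}\le{\rm Re}\,{\cal G}$, where Re denotes the Hermitian part. Equivalently, ${\rm Re}\,{\cal G}^{-1}\ge{\cal G}(0)^{-1}$. The $00$ entry is (6). When $F_n=0$, we read (6) as the disk condition, which then holds trivially.

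For $X_0=S^z$ and $h=0$, the matrix ${\cal G}$ is even in frequency. It is thus given by $\hat{\cal G}(\zeta)=\int E^2(E^2+\zeta)^{-1}\mu(dE)$, and in particular $\chi$ is causal. The relations between the matrix entries extend to all $\zeta$ by Carlson's theorem, and so does (A1).

We have ${\rm Im}\,\hat{\cal G}\le0$ in the upper half plane and $0\le\hat{\cal G}(\zeta)\le{\cal G}(0)$ for $\zeta>0$. Inversion gives (5), with $P=\infty$ if $\hat\chi\equiv0$.

Finally, every causal kernel is an $L^1$ limit of finite-bath kernels, obtained by discretizing $\lambda$. The spin correlations then converge uniformly and their spectral measures converge weakly. All three properties pass to the limit.

## Appendix B: Derivation of the sum rule

### 1. Loop representation

We adapt the representation of Refs. [16] to a retarded interaction. A related expansion underlies the Monte Carlo method used in Ref. [8].

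Write ${\bf S}$ as the symmetrized sum of $N=2S$ spins $1/2$. The scalar product of two such spins is half an exchange operator minus $1/4$. The constant drops out of normalized averages. Expanding (1) in the exchange operators gives the following ensemble.

There are $N$ time lines, closed by a uniformly random permutation. *Chords* join unordered pairs of points on these lines, with Poisson intensity $B_\beta(\tau-\tau')/2$. A path moves forward in time, and at a chord end it jumps to the other end. Each chord thus carries two strands, and the paths close into loops. A loop of total duration $\ell$ is colored up with weight $e^{h\ell/2}$ or down with weight $e^{-h\ell/2}$.

The length of a chord is its time separation on the circle, and the chord *covers* the shorter arc. We call a chord *active* if its strands belong to different loops, at least one of which is down. Probabilities below include the average over $h$. We need three facts.

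**(a)** Adding a chord splits one loop or merges two. This multiplies the weight $\prod2\cosh(h\ell/2)$ by at most $2$. The factorial moments of the chords are therefore bounded by those of a Poisson process of intensity $B_\beta$. Likewise, the probability of having no chord is at least $\exp(-\frac12N^2\beta\int B_\beta)$.

At $h=0$, $4\chi(\tau)$ is the expected number of pairs of lines at times $0$ and $\tau$ that lie on a common loop. This gives the lower bound on $\chi$ used in Section III B.

**(b)** Chords with strands of opposite color are the terms $\frac12B_\beta S^+S^-$ of the expansion. Those whose down strand jumps from $t+u$ to $t$ thus have intensity $B_\beta(u)G_\beta(u)\,dt\,du$.

Given $h$ and the loops, the colors are independent, and each is down with probability at most $1/2$. Active chords of length $u$ therefore have intensity at most $2B_\beta(u)[G_\beta(u)+G_\beta(-u)]$.

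**(c)** A raising and a lowering operator contribute only if they sit on the same loop. That loop then has weight $e^{h(\ell_{\rm up}-\ell_{\rm down})/2}$, which is at least the weight of a down loop. Let $\ell_\gamma(I)$ be the time spent by the loop $\gamma$ in an interval $I$. Then

$${\mathbb E}\sum_{\gamma\ {\rm down}}\ell_\gamma(I)^2\le2\int_I\!\int_IG_\beta(\tau-\tau')\,d\tau\,d\tau'.\tag{B1}$$

### 2. The flux of down spins

Fix a cutoff $r'<\beta/2$. For a down loop $\gamma$, define $w_\gamma(\tau)$ as the number of lines it occupies at time $\tau$, plus a contribution from its jumps. Each jump along an active chord shorter than $r'$ that covers $\tau$ counts $+1$ if it goes forward and $-1$ if it goes backward.

At an end of such a chord, the change in occupation cancels the change in the jump count. A chord with both strands in $\gamma$ changes neither, and the same is true of the closing permutation. Hence $w_\gamma$ changes only at the ends of active chords of length at least $r'$.

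Let $W=\sum_{\gamma\ {\rm down}}w_\gamma$. Chords with two down strands cancel in this sum. By (b), at any fixed time,

$${\mathbb E}W=S-m_\beta-\int_{|u|<r'}uB_\beta(u)G_\beta(u)\,du.\tag{B2}$$

We show that ${\mathbb E}|W|\to0$ when $\beta\to\infty$ and then $r'\to\infty$.

Let $Q(r,r')$ count the active chords with length in $[r,r')$ that cover the given time. By (b), (7), and bounded convergence,

$$\limsup_\beta{\mathbb E}\,Q(r,r')\le\varepsilon(r)\equiv2A\int_{|u|\ge r}B(u)\,du.\tag{B3}$$

Since $B$ is integrable, $\varepsilon(r)\to0$ as $r\to\infty$.

### 3. Vanishing of the flux

Take an interval $I$ of length $L$ containing the given time. Consider three events.

* $E_1$: an active chord of length at least $r'$ has an end in $I$.
* $E_2$: active chords with length in $[r,r')$ cover at least half of $I$.
* $E_3$: some down loop comes within time distance $r$ of at least half of the points of $I$.

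Suppose none of them occurs. For each down loop there is then a time in $I$ that is farther than $r$ from the loop and is not covered by the chords in $E_2$. At that time $w_\gamma=0$. Since $w_\gamma$ is constant on $I$, we conclude that $W=0$ on $I$.

Fact (b) and Markov's inequality give

$${\mathbb P}(E_1)\le4L\Lambda(A/r'+\eta_\beta),\qquad\limsup_\beta{\mathbb P}(E_2)\le2\varepsilon(r).$$

To treat $E_3$, fix $d<r$. Call $\tau$ *crowded* if two chord ends in the window $[\tau-2r,\tau+2r]$ are closer than $d$ in time. By (a), this has probability at most $4rd(N^4\Lambda^2+N^2\Lambda)$. The two terms count ends of different chords and of the same chord.

The number of lines occupied by a loop is constant between consecutive chord ends. A loop that comes within $r$ of an uncrowded time therefore spends at least $d$ in its window.

Let $I'$ be $I$ enlarged by $2r$ on each side. If $E_3$ occurs and at most a quarter of $I$ is crowded, integration over $\tau$ gives $4r\,\ell_\gamma(I')\ge dL/4$ for some down loop. Markov's inequality and (B1) yield

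$${\mathbb P}(E_3)\le16rd(N^4\Lambda^2+N^2\Lambda)+2\Big(\frac{16r}{dL}\Big)^2\int_{I'}\!\int_{I'}G_\beta(\tau-\tau')\,d\tau\,d\tau'.$$

The function $G_\beta$ is uniformly bounded and obeys (7), so the double integral is $O(L\ln L)$ once $\beta\to\infty$. We take the limits in the order $\beta\to\infty$, $r'\to\infty$, $L\to\infty$, $d\to0$, $r\to\infty$. This gives

$$\lim_{r'\to\infty}\limsup_\beta{\mathbb P}(W\ne0)=0.$$

To pass to expectations, note that $|W|\le N+Q(0,r)+Q(r,r')$. By (a), the second moment of $Q(0,r)$ is bounded at fixed $r$. Cauchy–Schwarz then gives

$${\mathbb E}|W|\le{\mathbb E}\,Q(r,r')+C_r\,{\mathbb P}(W\ne0)^{1/2}.$$

By (B3), the right side vanishes when we let $\beta$, then $r'$, and then $r$ tend to infinity. Finally, $|u|B(u)G(u)\le AB(u)$ is integrable, so (B2) becomes Eq. (8).
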